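\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{microtype}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\B}{\mathbb{B}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\caph}{caph}

\title{The sharp Chang--Marshall inequality\\in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We find the best constant and all optimizers in the Chang--Marshall inequality on the unit ball of $\C^n$. If $f$ is holomorphic, $f(0)=0$, and the invariant Dirichlet norm of $f$ is at most one, then the mean of $\exp(n|f|^2)$ over the sphere is at most $\sum_{k\geq0}n^k(n-1)!/(n+k-1)!$, and only linear functions attain this value. We solve the same problem for all standard Bergman weights and every order of vanishing. The main step is a sharp inequality for individual level sets in the disk: monomials maximize the hyperbolic capacity and the hyperbolic area of every superlevel set of $(1-|z|^2)\exp(|f|^2)$.
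\end{abstract}

\noindent\emph{2020 Mathematics Subject Classification.} Primary 32A37; Secondary 30H25, 31A15, 46E35.

\noindent\emph{Key words and phrases.} Chang--Marshall inequality, Dirichlet space of the ball, sharp constant, hyperbolic capacity, Blaschke products.

\section{Introduction and main results}

Let $\B_n$ be the unit ball of $\C^n$. For $f(z)=\sum_\gamma a_\gamma z^\gamma$ holomorphic in $\B_n$, let
\begin{equation}\label{eq:D}
 D(f):=\sum_\gamma |\gamma|\,\frac{\gamma!}{|\gamma|!}\,|a_\gamma|^2 .
\end{equation}
This quantity is invariant under the automorphisms of $\B_n$ and defines the Dirichlet space of the ball \cite{Zh}. In the disk $\D=\B_1$ it equals $\pi^{-1}\int_\D|f'|^2\dd A$, where $\dd A$ is area measure.

Let $\sigma$ be normalized surface measure on $\partial\B_n$. For $\alpha>n$, let $\mu_\alpha$ be the probability measure on $\B_n$ with density proportional to $(1-|z|^2)^{\alpha-n-1}$, and put $\mu_n:=\sigma$. A function with $D(f)<\infty$ lies in the Hardy space $H^2$, and integrals against $\sigma$ refer to its radial limits. We write $(\alpha)_k:=\alpha(\alpha+1)\cdots(\alpha+k-1)$.

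Frank and Ivanisvili \cite{FI} recently found the sharp form of the Chang--Marshall inequality on the unit circle, which is the case $\alpha=n=1$ of the following theorem. We treat all dimensions and all of the measures $\mu_\alpha$.

\begin{theorem}\label{thm:main}
Let $n,m\geq1$ be integers and let $\alpha\geq n$. Let $f\not\equiv0$ be holomorphic in $\B_n$, vanish to order at least $m$ at the origin, and satisfy $D(f)\leq1$. Then
\begin{equation}\label{eq:main}
 \int \exp\bigl(\alpha|f|^2\bigr)\dd\mu_\alpha
 \leq\sum_{k\geq0}\frac{(mk)!}{k!\,(\alpha)_{mk}}\left(\frac{\alpha D(f)}{m}\right)^k .
\end{equation}
Equality holds exactly when $f(z)=c\langle z,\zeta\rangle^m$ with $\zeta\in\partial\B_n$ and $0<|c|\leq1/\sqrt m$.
\end{theorem}

The factor $\alpha$ in the exponential is critical: with any larger factor the left side is unbounded (see Section~\ref{sec:proof}). Taking $m=1$ and $\alpha=n$, and noting that the right side of \eqref{eq:main} is strictly increasing in $D(f)$, we obtain the inequality on the sphere.

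\begin{corollary}\label{cor:sphere}
If $f$ is holomorphic in $\B_n$ with $f(0)=0$ and $D(f)\leq1$, then
\begin{equation}\label{eq:sphere}
 \int_{\partial\B_n}\exp\bigl(n|f|^2\bigr)\dd\sigma
 \leq C_n:=\frac{(n-1)!}{n^{n-1}}\sum_{j\geq n-1}\frac{n^j}{j!}\,.
\end{equation}
Equality holds exactly when $f(z)=\langle z,\zeta\rangle$ with $\zeta\in\partial\B_n$.
\end{corollary}

Thus $C_1=e$, $C_2=(e^2-1)/2$, $C_3=2(e^3-4)/9$, and $C_n\sim\sqrt{\pi n/2}$. Theorem~\ref{thm:main} also gives new information in the disk. For $\alpha=2$ it is a holomorphic counterpart of Moser's inequality for area measure,
\[
 \frac1\pi\int_\D e^{2|f|^2}\dd A\leq\frac{e^2-1}{2}
 \qquad\text{if } f(0)=0 \text{ and } D(f)\leq1 .
\]

We derive Theorem~\ref{thm:main} from a geometric statement about the disk. If $f(0)=0$ and $D(f)\leq1$, the Cauchy--Schwarz inequality shows that
\[
 \psi_f(z):=\log\frac1{1-|z|^2}-|f(z)|^2
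\]
is nonnegative. The set
\[
 K_t(f):=\{z\in\D:\psi_f(z)\leq t\},\qquad t>0,
\]
is where this pointwise bound is attained up to an error $t$. We measure its size by the hyperbolic area $\dd\tau:=\pi^{-1}(1-|z|^2)^{-2}\dd A$ and by the hyperbolic capacity $\caph$, whose definition is recalled in Section~\ref{sec:eigen}. The disk $\{|z|^2\leq s\}$ has hyperbolic capacity $\sqrt s$ and hyperbolic area $s/(1-s)$.

\begin{theorem}\label{thm:level}
Let $f\not\equiv0$ be holomorphic in $\D$, vanish to order at least $m\geq1$ at the origin, and satisfy $D(f)\leq1$. For $t>0$, let $s(t)\in(0,1)$ be the unique solution of
\begin{equation}\label{eq:st}
 \log\frac1{1-s}-\frac{D(f)}m\,s^m=t .
\end{equation}
Then
\begin{equation}\label{eq:level}
 \caph K_t(f)\leq\sqrt{s(t)}
 \qquad\text{and}\qquad
 \tau\bigl(K_t(f)\bigr)\leq\frac{s(t)}{1-s(t)}\,.
\end{equation}
If $f(z)=cz^m$, both inequalities are equalities for every $t>0$. Otherwise both are strict for every $t>0$.
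\end{theorem}

Consequently, for given $m$ and $D(f)$, the monomial maximizes $\int_\D G(\psi_f)\dd\tau$ for \emph{every} nonincreasing $G\geq0$. No convexity of $G$ is required. We have not proved an analogue of Theorem~\ref{thm:level} for $n\geq2$, and none is needed for Theorem~\ref{thm:main}.

\subsection*{The Chang--Marshall inequality and its higher-dimensional analogues}

On the circle, uniform integrability with a subcritical exponent goes back to Beurling \cite{Beu}. Moser \cite{Mo} asked about the critical exponent, and Chang and Marshall \cite{CM} proved that a uniform bound persists there; see also \cite{Ma}. Andreev and Matheson \cite{AM} conjectured that $f(z)=z$ is optimal. Frank and Ivanisvili \cite{FI} proved this by applying the planar isoperimetric inequality to a curve built from the boundary values of $f$.

In higher dimensions, critical inequalities of this type are usually known with the best exponent but without the best constant on the right side. On the sphere in $\C^n$ this is so for the inequalities of Cohn and Lu \cite{CL} and of Branson, Fontana and Morpurgo \cite{BFM}. The latter paper treats CR-pluriharmonic functions, with an energy that reduces to a multiple of \eqref{eq:D} on real parts of holomorphic functions. For Moser's own inequality on a ball, optimizers exist by a theorem of Carleson and Chang \cite{CC}, but no formula for them is known. To our knowledge, the best constant in Theorem~\ref{thm:main} had not been determined for any $\alpha>1$.

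Theorem~\ref{thm:level} resembles P\'olya's theorem on the area of polynomial lemniscates \cite{Po}. It is also related to the work of Nicola and Tilli \cite{NT} and Kulikov \cite{Ku}, from which we take the idea of studying a weighted holomorphic function through the area of its level sets. In their problems a norm is fixed and convex functionals are maximized. Here each level set is maximized separately.

\subsection*{Strategy of the proof}

One cannot prove \eqref{eq:main} by expanding the exponential and comparing moments. Indeed, for $f=(z_1+\varepsilon z_1^2)/\sqrt{1+2\varepsilon^2}$,
\[
 \int|f|^{2k}\dd\mu_\alpha
 =\frac{k!}{(\alpha)_k}\left(1+\frac{k\,(k(k-1)-2\alpha)}{\alpha+k}\,\varepsilon^2+O(\varepsilon^4)\right),
\]
so linear functions fail to maximize all but finitely many moments.

We instead integrate $\psi_f$ against the equilibrium measure $\nu$ of $K_t(f)$. The integral of $\log\frac1{1-|z|^2}$ is the trace of the operator $T$ on the Dirichlet space whose quadratic form is $\int|g|^2\dd\nu$. Subtracting $\int|f|^2\dd\nu$ removes at most the largest eigenvalue. It therefore suffices to bound each of the other eigenvalues from \emph{below} in terms of the capacity.

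We do so in Section~\ref{sec:eigen}, using Blaschke products as trial functions. They are selected by the Borsuk--Ulam theorem, a device that Fisher and Micchelli \cite{FM} used for $n$-widths of classes of analytic functions. The resulting bounds are similar in spirit to those of Hersch, Payne and Schiffer \cite{HPS} for Steklov eigenvalues.

Section~\ref{sec:level} contains the proof of Theorem~\ref{thm:level}. In Section~\ref{sec:reduction} we associate with a function on $\B_n$ a function on $\D$ that has the same Dirichlet norm and whose powers have norms at least as large. Thus the sphere in $\C^n$ is controlled by the Bergman weight with $\alpha=n$ in the disk. These steps are combined in Section~\ref{sec:proof}.

\section{An auxiliary eigenvalue problem}\label{sec:eigen}

We begin with some facts about Green potentials, for which we refer to \cite[Section II.5]{ST}. For a measure $\nu$ with compact support in $\D$, let
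\[
 U^\nu(z):=\int\log\left|\frac{1-\overline wz}{z-w}\right|\dd\nu(w)
 \qquad\text{and}\qquad
 I(\nu):=\int U^\nu\dd\nu .
\]
If $\nu$ and $\nu'$ have finite energy, then $I(\nu-\nu')\geq0$, with equality only if $\nu=\nu'$. For a compact set $K\subset\D$, let $V(K)$ be the infimum of $I(\nu)$ over probability measures on $K$, and put
\[
 \caph K:=e^{-V(K)} .
\]
If $V(K)<\infty$, there is a unique minimizer, the \emph{equilibrium measure}. Its potential is at most $V(K)$ everywhere in $\D$ and equals $V(K)$ on $K$ outside a set of capacity zero.

Let $\cD_m$ be the Hilbert space of holomorphic functions in $\D$ that vanish to order at least $m\geq1$ at the origin, with squared norm $D$. The functions $z^k/\sqrt k$, $k\geq m$, form an orthonormal basis. A Blaschke product $g$ of degree $d$ covers the disk $d$ times, so $D(g)=d$. Blaschke products are allowed to carry a unimodular constant factor.

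\begin{lemma}\label{lem:blaschke}
Let $j\geq0$ and $e_1,\ldots,e_j\in\cD_m$. There is a Blaschke product $g\in\cD_m$ of degree at most $m+j$ that is orthogonal to $e_1,\ldots,e_j$.
\end{lemma}

\begin{proof}
For $j=0$ take $g=z^m$. For $j\geq1$, let $\Sigma$ be the set of polynomials of degree at most $j$ whose coefficient vector has Euclidean norm one. This is a sphere of real dimension $2j+1$. For $p\in\Sigma$, set
\[
 B_p(z):=p(z)\exp\left(-\int_0^{2\pi}\frac{e^{i\theta}+z}{e^{i\theta}-z}\,\log|p(e^{i\theta})|\,\frac{\dd\theta}{2\pi}\right).
\]
This is the inner factor of $p$, hence a Blaschke product of degree at most $j$. Moreover, $B_{-p}=-B_p$.

We claim that $p\mapsto z^mB_p$ is weakly continuous from $\Sigma$ to $\cD_m$. Write $p=c\prod_{l=1}^j(a_lz+b_l)$ with $\max\{|a_l|,|b_l|\}=1$. The products occurring here form a compact set of nonzero polynomials, so $|c|$ is bounded above and below on $\Sigma$. On $\T:=\partial\D$, each function $\log|a_lz+b_l|$ is a rotation of $\log|1-rz|$ for some $0\leq r\leq1$. These functions are bounded in $L^2(\T)$, and therefore so is $\{\log|p|:p\in\Sigma\}$.

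If $p_i\to p$ in $\Sigma$, then $\log|p_i|\to\log|p|$ almost everywhere on $\T$, and hence in $L^1(\T)$. Thus $B_{p_i}\to B_p$ pointwise in $\D$. Since $D(z^mB_{p_i})\leq m+j$, the claim follows.

The map $p\mapsto(\langle z^mB_p,e_l\rangle)_{l=1}^j$ from $\Sigma$ to $\C^j$ is therefore continuous and odd. By the Borsuk--Ulam theorem it vanishes at some $p$, and we take $g=z^mB_p$.
\end{proof}

Let $K\subset\D$ be compact with positive capacity, let $\nu$ be its equilibrium measure, and put
\[
 V:=V(K),\qquad s:=(\caph K)^2=e^{-2V}\in(0,1).
\]
Define a nonnegative operator $T$ on $\cD_m$ by $\langle Tg,h\rangle=\int g\overline h\dd\nu$. It is of trace class, with
\begin{equation}\label{eq:trace}
 \Tr T=\sum_{k\geq m}\frac1k\int|z|^{2k}\dd\nu .
\end{equation}
We list its eigenvalues with multiplicity, \emph{starting from the index $m$}, as $\lambda_m\geq\lambda_{m+1}\geq\cdots$. If $K$ is a disk centered at the origin, then $\lambda_k=s^k/k$. The next result shows that no set of the same capacity has a smaller eigenvalue.

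\begin{proposition}\label{prop:eigen}
Every Blaschke product $g$ of degree $d\geq1$ satisfies
\begin{equation}\label{eq:jensen}
 \int|g|^2\dd\nu\geq s^d ,
\end{equation}
and
\begin{equation}\label{eq:eigen}
 \lambda_k\geq\frac{s^k}k\qquad\text{for all }k\geq m .
\end{equation}
If equality holds in \eqref{eq:eigen} for some $k$, there is a Blaschke product $g_k\in\cD_m$ of degree exactly $k$ with $|g_k|^2=s^k$ $\nu$-almost everywhere.
\end{proposition}

\begin{proof}
Let $w_1,\ldots,w_d$ be the zeros of $g$. Since $U^\nu\leq V$ throughout $\D$,
\[
 \int\log|g|^2\dd\nu=-2\sum_{l=1}^dU^\nu(w_l)\geq-2dV=d\log s .
\]
Jensen's inequality gives \eqref{eq:jensen}, and shows that equality there forces $|g|^2=s^d$ $\nu$-almost everywhere.

Apply Lemma~\ref{lem:blaschke} to orthonormal eigenvectors belonging to $\lambda_m,\ldots,\lambda_{k-1}$. We obtain a Blaschke product $g\in\cD_m$ of degree $d\leq k$ that is orthogonal to them. Hence
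\[
 \lambda_k\geq\frac{\langle Tg,g\rangle}{D(g)}\geq\frac{s^d}d\geq\frac{s^k}k .
\]
If the two ends are equal, then $d=k$ and equality holds in \eqref{eq:jensen}.
\end{proof}

The following rigidity statement will settle the cases of equality.

\begin{proposition}\label{prop:rigid}
If equality holds in \eqref{eq:eigen} for both $k=m+1$ and $k=m+2$, then $\nu$ is normalized arclength on the circle $\{|z|^2=s\}$.
\end{proposition}

\begin{proof}
For $k\in\{m+1,m+2\}$, let $g_k$ be as in Proposition~\ref{prop:eigen} and set
\[
 u_k:=\min\Bigl\{V,\ \frac1k\log\frac1{|g_k|}\Bigr\}.
\]
This function is superharmonic in $\D$ and continuous on $\overline\D$. Near $\T$ it agrees with $k^{-1}\log(1/|g_k|)$, which is the Green potential of a probability measure. Hence $u_k=U^{\nu_k}$ for a probability measure $\nu_k$ with compact support in $\D$. Since $u_k\leq V$ everywhere and $u_k=V$ $\nu$-almost everywhere,
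\[
 I(\nu-\nu_k)=I(\nu)-2\int u_k\dd\nu+\int u_k\dd\nu_k\leq V-2V+V=0 .
\]
Thus $\nu_k=\nu$, and $u_{m+1}=u_{m+2}=U^\nu$.

It follows that $|g_{m+1}|^{m+2}=|g_{m+2}|^{m+1}$ near $\T$. Therefore $g_{m+1}^{m+2}$ is a constant multiple of $g_{m+2}^{m+1}$ in $\D$. Because $m+1$ and $m+2$ are coprime, the multiplicity of every zero of $g_{m+1}$ is divisible by $m+1$. But $g_{m+1}$ has degree $m+1$ and vanishes at the origin, so $|g_{m+1}|=|z|^{m+1}$. We conclude that $U^\nu=\min\{V,\log(1/|z|)\}$, which is the potential of normalized arclength on $\{|z|^2=s\}$.
\end{proof}

\section{Level sets in the disk}\label{sec:level}

To pass from capacity to area we use a classical inequality; see Gehring \cite{Ge}. We include its short proof in our normalization.

\begin{lemma}\label{lem:isocap}
Every compact set $K\subset\D$ satisfies
\[
 \frac{\tau(K)}{1+\tau(K)}\leq(\caph K)^2 .
\]
\end{lemma}

\begin{proof}
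Capacity is continuous along decreasing sequences of compact sets, so we may assume that $K$ is the closure of a smoothly bounded open set. Its equilibrium potential $U$ is then continuous on $\overline\D$, equal to $V=V(K)$ on $K$, harmonic in $\D\setminus K$, and zero on $\T$.

For $0<y<V$, put $a(y):=\tau(\{U>y\})$. For almost every such $y$ the level set $\{U=y\}$ is smooth, and $\int_{\{U=y\}}|\nabla U|\,|\mathrm dz|=2\pi$. The isoperimetric inequality of the hyperbolic plane \cite{Os} reads
\[
 \left(\int_{\{U=y\}}\frac{|\mathrm dz|}{1-|z|^2}\right)^2\geq4\pi^2a(y)\bigl(1+a(y)\bigr).
\]
By the coarea formula and the Cauchy--Schwarz inequality,
\[
 -a'(y)=\frac1\pi\int_{\{U=y\}}\frac{|\mathrm dz|}{|\nabla U|\,(1-|z|^2)^2}\geq2a(y)\bigl(1+a(y)\bigr).
\]
So $\log(a/(1+a))$ is negative and nonincreasing, with derivative at most $-2$ almost everywhere. This gives $a(y)/(1+a(y))\leq e^{-2y}$. Since $\tau(K)\leq a(y)$, it remains to let $y\uparrow V$.
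\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:level}]
Write $b:=D(f)\in(0,1]$ and
\[
 \omega(s):=\log\frac1{1-s}-\frac bm\,s^m
 =\sum_{1\leq k<m}\frac{s^k}k+(1-b)\frac{s^m}m+\sum_{k>m}\frac{s^k}k .
\]
This function increases strictly from $0$ to $\infty$ on $[0,1)$, so $s(t)$ is well defined. If $f=cz^m$, then $\psi_f(z)=\omega(|z|^2)$ and $K_t(f)=\{|z|^2\leq s(t)\}$. This gives equality in \eqref{eq:level}.

Now let $f$ be general. Applying the bound $|g(z)|^2\leq D(g)\log\frac1{1-|z|^2}$ to the tails of the Taylor series of $f$, we see that $|f(z)|^2=o(\log\frac1{1-|z|^2})$ as $|z|\to1$. Hence $K:=K_t(f)$ is compact. It contains a neighborhood of the origin, so it has positive capacity.

Let $\nu$, $s=(\caph K)^2$ and $T$ be associated with $K$ as in Section~\ref{sec:eigen}. Since $\psi_f\leq t$ on $K$, formula \eqref{eq:trace} and Proposition~\ref{prop:eigen} give
\begin{align}
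 t\geq\int\psi_f\dd\nu
 &=\sum_{1\leq k<m}\frac1k\int|z|^{2k}\dd\nu+\Tr T-\langle Tf,f\rangle\notag\\
 &\geq\sum_{1\leq k<m}\frac{s^k}k+(1-b)\lambda_m+\sum_{k>m}\lambda_k\label{eq:chain}\\
 &\geq\omega(s).\notag
\end{align}
In the second line we used \eqref{eq:jensen} with $g=z^k$, together with $\langle Tf,f\rangle\leq b\lambda_m$. Therefore $s\leq s(t)$, which is the first inequality in \eqref{eq:level}. The second follows from Lemma~\ref{lem:isocap}, since
\[
 \tau(K)\leq\frac s{1-s}\leq\frac{s(t)}{1-s(t)} .
\]

Suppose that either inequality in \eqref{eq:level} is an equality. Then $s=s(t)$, and equality holds at every step of \eqref{eq:chain}. In particular $\lambda_k=s^k/k$ for all $k>m$, and $\langle Tf,f\rangle=b\lambda_m$. By Proposition~\ref{prop:rigid}, $\nu$ is normalized arclength on $\{|z|^2=s\}$. Thus $Tz^k=(s^k/k)z^k$ for all $k\geq m$. The largest eigenvalue is simple, so $\langle Tf,f\rangle=b\lambda_m$ forces $f=cz^m$.
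\end{proof}

\section{Reduction to one variable}\label{sec:reduction}

For a homogeneous polynomial $p(z)=\sum_{|\gamma|=d}a_\gamma z^\gamma$ on $\C^n$, let
\[
 [p]^2:=\sum_{|\gamma|=d}\frac{\gamma!}{d!}\,|a_\gamma|^2 .
\]
This is the Bombieri norm \cite{BBEM}. The following property of it is well known.

\begin{lemma}\label{lem:bombieri}
Homogeneous polynomials $p,q$ satisfy $[pq]\leq[p][q]$. If $p$ has degree $d\geq1$ and $[p^2]=[p]^2$, then $p(z)=c\langle z,\zeta\rangle^d$ for some $c\in\C$ and $\zeta\in\partial\B_n$.
\end{lemma}

\begin{proof}
Write $p(z)=\sum P_{i_1\cdots i_d}z_{i_1}\cdots z_{i_d}$ with a symmetric tensor $P$. Then $[p]$ is the Euclidean norm of $P$. If $Q$ is the tensor of $q$, the tensor of $pq$ is the symmetrization of $P\otimes Q$. Symmetrization is an orthogonal projection, which proves the inequality.

If $p\neq0$ and $[p^2]=[p]^2$, then $P\otimes P$ is already symmetric. Hence $P_{iI}P_{jJ}=P_{jI}P_{iJ}$ for all indices $i,j$ and all $(d-1)$-tuples $I,J$. The matrix $(P_{iI})$ thus has rank one, that is, $P\in w\otimes(\C^n)^{\otimes(d-1)}$ for some unit vector $w$. By symmetry the same holds in each of the $d$ slots, so $P$ is a multiple of $w^{\otimes d}$.
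\end{proof}

Let $g=\sum_{d\geq0}g_d$ be the expansion of a holomorphic function on $\B_n$ into homogeneous polynomials. Then $D(g)=\sum_dd\,[g_d]^2$. For $\alpha\geq1$, we define
\begin{equation}\label{eq:J}
 \|g\|_\alpha^2:=\sum_{d\geq0}\frac{d!}{(\alpha)_d}\,[g_d]^2
 \qquad\text{and}\qquad
 J_\alpha(f):=\sum_{k\geq0}\frac{\alpha^k}{k!}\,\|f^k\|_\alpha^2 .
\end{equation}
The first expression is the squared norm of the Hilbert space with reproducing kernel $(1-\langle z,w\rangle)^{-\alpha}$.

For $\alpha\geq n$, the monomials are orthogonal in $L^2(\mu_\alpha)$ and $\int|z^\gamma|^2\dd\mu_\alpha=\gamma!/(\alpha)_{|\gamma|}$; see \cite[Chapter 1]{Zh2}. Consequently,
\begin{equation}\label{eq:Jint}
 J_\alpha(f)=\int e^{\alpha|f|^2}\dd\mu_\alpha
\end{equation}
for every holomorphic $f$ if $\alpha>n$. For $\alpha=n$ the same identity holds whenever $J_n(f)<\infty$, because all powers of $f$ then belong to $H^2$.

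The weights in \eqref{eq:J} do not depend on $n$. This allows us to compare $f$ with the function of one variable
\[
 f^\sharp(w):=\sum_{d\geq0}[f_d]\,w^d .
\]

\begin{proposition}\label{prop:reduction}
Let $f$ be holomorphic in $\B_n$ with $D(f)<\infty$. Then $f^\sharp$ is holomorphic in $\D$, has the same order of vanishing at the origin as $f$, and satisfies $D(f^\sharp)=D(f)$. Moreover,
\begin{equation}\label{eq:powers}
 \|f^k\|_\alpha\leq\|(f^\sharp)^k\|_\alpha\qquad\text{for all }k\geq0\text{ and }\alpha\geq1 .
\end{equation}
In particular, $J_\alpha(f)\leq J_\alpha(f^\sharp)$.
\end{proposition}

\begin{proof}
The first assertions follow from $D(f)=\sum_dd\,[f_d]^2$. For $k\geq1$, the triangle inequality and Lemma~\ref{lem:bombieri} give
\[
 \bigl[(f^k)_d\bigr]\leq\sum_{d_1+\cdots+d_k=d}[f_{d_1}]\cdots[f_{d_k}] .
\]
The right side is the coefficient of $w^d$ in $(f^\sharp)^k$. Squaring and summing with the weights $d!/(\alpha)_d$ yields \eqref{eq:powers}.
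\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Put $b:=D(f)$ and denote the right side of \eqref{eq:main} by $M_\alpha(b,m)$. Since $(mk)!\leq(\alpha)_{mk}$, this series converges and is continuous in $\alpha\geq1$. We shall prove that, for every $n\geq1$ and every $\alpha\geq1$,
\begin{equation}\label{eq:free}
 J_\alpha(f)\leq M_\alpha(b,m),
\end{equation}
with equality exactly for $f=c\langle z,\zeta\rangle^m$. In view of \eqref{eq:Jint}, this implies the theorem. For $f=c\langle z,\zeta\rangle^m$ we have $b=m|c|^2$ and $[f^k]=|c|^k$, so equality does hold.

We start with $n=1$ and $\alpha>1$. Here $\dd\mu_\alpha=(\alpha-1)(1-|z|^2)^\alpha\dd\tau$, and so
\begin{equation}\label{eq:layer}
 J_\alpha(f)=(\alpha-1)\int_\D e^{-\alpha\psi_f}\dd\tau
 =\alpha(\alpha-1)\int_0^\infty e^{-\alpha t}\,\tau\bigl(K_t(f)\bigr)\dd t .
\end{equation}
By Theorem~\ref{thm:level}, the last integrand is at most the corresponding integrand for $\sqrt{b/m}\,z^m$. It is strictly smaller for all $t>0$ unless $f=cz^m$. This proves \eqref{eq:free} together with its equality statement.

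For $n=\alpha=1$, we let $\alpha\downarrow1$ and apply Fatou's lemma to the double series \eqref{eq:J}. This gives $J_1(f)\leq M_1(b,m)=e^{b/m}$, and hence a new proof of the inequality of Frank and Ivanisvili. Strictness may be lost in the limit, so for the equality statement in this one case we rely on \cite[Theorem 1]{FI}. It states that if $f$ has a zero of order exactly $m'\geq1$ at the origin and $D(f)\leq1$, then the mean of $e^{|f|^2}$ over $\T$ is at most $e^{D(f)/m'}$, with equality only for $f=cz^{m'}$. Thus $J_1(f)=e^{b/m}$ forces $m'=m$ and $f=cz^m$.

Now let $n$ be arbitrary. By Proposition~\ref{prop:reduction} and the one-dimensional case,
\[
 J_\alpha(f)\leq J_\alpha(f^\sharp)\leq M_\alpha(b,m),
\]
which is \eqref{eq:free}. Suppose that equality holds. Then $f^\sharp$ is a multiple of $w^m$, so $f$ is a homogeneous polynomial of degree $m$. In addition, \eqref{eq:powers} must be an equality for every $k$. For $k=2$ this says that $[f^2]=[f]^2$, and Lemma~\ref{lem:bombieri} gives $f=c\langle z,\zeta\rangle^m$. The condition $0<D(f)\leq1$ amounts to $0<|c|\leq1/\sqrt m$. Theorem~\ref{thm:main} is proved.\qed

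\medskip

To see that the exponent is critical, consider, for $0<r<1$,
\[
 h_r(z):=\Bigl(\sum_{d\geq m}\frac{r^{2d}}d\Bigr)^{-1/2}\sum_{d\geq m}\frac{(rz_1)^d}d .
\]
Then $D(h_r)=1$. As $r\uparrow1$, we have $|h_r|^2\geq\log\frac1{1-r}-O(1)$ on the set where $|1-z_1|<1-r$, and the $\mu_\alpha$-measure of this set is comparable to $(1-r)^\alpha$. Hence $\int e^{\beta|h_r|^2}\dd\mu_\alpha\to\infty$ for every $\beta>\alpha$.

Finally, the bound \eqref{eq:free} does not involve the dimension, so it passes to all normalized complete Nevanlinna--Pick kernels. By \cite{AMc}, these are the kernels of the form $\kappa(x,y)=(1-\langle u(x),u(y)\rangle)^{-1}$, where $u$ maps a set $X$ into the open unit ball of a Hilbert space and vanishes at a base point. We write $\cH(\kappa)$ for the Hilbert space with reproducing kernel $\kappa$.

\begin{corollary}\label{cor:pick}
Let $\kappa$ be as above, let $\alpha\geq1$, and let $\|f\|_{\cH(\log\kappa)}\leq1$. Then
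\[
 \sum_{k\geq0}\frac{\alpha^k}{k!}\,\|f^k\|^2_{\cH(\kappa^\alpha)}\leq\sum_{k\geq0}\frac{\alpha^k}{(\alpha)_k}\,.
\]
In particular, $\sum_{k\geq0}\|f^k\|_{\cH(\kappa)}^2/k!\leq e$.
\end{corollary}

\begin{proof}
The norm of a function in a reproducing kernel Hilbert space is the increasing limit of the norms of its restrictions to finite sets. We may therefore assume that $X$ is finite and $u(X)\subset\B_n$ for some $n$.

The functions on $\B_n$ that vanish at the origin, with squared norm $D$, have reproducing kernel $\log\frac1{1-\langle z,w\rangle}$. Hence $f=F\circ u$ for some holomorphic $F$ with $F(0)=0$ and $D(F)\leq1$. Since $\|F^k\circ u\|_{\cH(\kappa^\alpha)}\leq\|F^k\|_\alpha$, the assertion follows from \eqref{eq:free} with $m=1$.
\end{proof}

\end{document}
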